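\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\d{{\rm d}}
\def\ri{{\rm i}}
\def\e{{\rm e}}
\def\ep{{\varepsilon}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}
\def\Conv{{\rm Conv}}
\def\Star{{\rm Star}}

\begin{document}

\title{A free Ibragimov--Yamazato theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove unimodality theorems for the free convolution powers of a law $\mu$ that need not be symmetric or freely infinitely divisible.
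(1) If the Cauchy transform of $\mu$ is univalent with convex range, then $\mu^{\boxplus t}\boxplus\nu$ is unimodal for every $t\geq1$ and every freely selfdecomposable $\nu$. One may also add a symmetric unimodal part to the free L\'evy measure of $\nu$. The hypothesis on $\mu$ holds for all P\'olya frequency densities of order three and for all extended generalized gamma convolutions.
(2) If the range is only starlike, as it is for every log-concave law, then $\mu^{\boxplus t}$ is unimodal for $t\geq 2+\sqrt2$. This time is optimal in the starlike class.
(3) Point masses are the only laws whose free convolution with every unimodal law is unimodal, which answers a question of Hasebe and Ueda.
We also settle three conjectures of Hasebe and Sakuma.
\end{abstract}

keywords: free convolution, free L\'evy process, unimodality, convex univalent function, total positivity

Mathematics Subject Classification 2020: 46L54, 60E07, 30C45

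\section{Introduction}

We call a probability measure on $\R$ {\it unimodal} if its distribution function is convex to the left and concave to the right of some point, the {\it mode}. Weak limits of unimodal laws are unimodal.

In free probability this property was established by Biane for free stable laws \cite{BP99}, by Haagerup and Thorbj{\o}rnsen for free gamma laws \cite{HT14}, and by Hasebe and Thorbj{\o}rnsen for all freely selfdecomposable laws \cite{HT16}. Hasebe and Sakuma \cite{HS17} determined the symmetric free L\'evy processes that are unimodal at all times, and showed that bounded jumps give unimodality in large time. Hasebe and Ueda \cite{HU18} allowed an initial distribution in the case of free Brownian motion, where the question reduces to classical convolution with Cauchy laws. These results do not say what happens when an asymmetric law that is not freely infinitely divisible (FID) is convolved with itself, or is used to start a free L\'evy process with general jumps.

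We approach both questions through the shape of the range of the Cauchy transform. Let $\Conv$ be the class of laws whose Cauchy transform is univalent with convex range. Let $\Star\supset\Conv$ be the class for which it is univalent with range starlike about the boundary point $0$. Our main results are the following.
\begin{itemize}
\item[(R1)] Let $\mu\in\Conv$. Let $\nu$ be the free convolution of a freely selfdecomposable law and a symmetric FID law with unimodal free L\'evy measure. Then $\mu^{\boxplus t}\boxplus\nu^{\boxplus s}$ is unimodal for all $t\geq1$ and $s\geq0$.
\item[(R2)] If $\mu\in\Star$, then $\mu^{\boxplus t}$ is unimodal for all $t\geq2+\sqrt2$, and the constant is optimal.
\item[(R3)] If $\lambda$ is not a point mass, then $\mu\boxplus\lambda$ fails to be unimodal for some unimodal $\mu$.
\end{itemize}
They are Theorems \ref{main}, \ref{large} and \ref{strong}. Their classical background consists of three theorems.

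\begin{theorem}[see \cite{Sa99}]\label{classical}
\begin{enumerate}[\rm(1)]
\item {\rm(Ibragimov \cite{Ib56})} A non-degenerate law preserves unimodality under classical convolution if and only if it has a log-concave density.
\item {\rm(Yamazato \cite{Ya78})} Selfdecomposable laws are unimodal.
\item {\rm(Medgyessy)} Symmetric infinitely divisible laws with unimodal L\'evy measure are unimodal.
\end{enumerate}
\end{theorem}

Thus a log-concave law remains unimodal under its own convolution powers and under every L\'evy process of the second or third kind. Statement (R1) is the free counterpart of this fact, with $\Conv$ in place of the log-concave laws. The two classes are close. Log-concavity is total positivity of order two and implies $\mu\in\Star$, while total positivity of order three implies $\mu\in\Conv$. The class $\Conv$ also contains many laws that are not log-concave, among them all classical stable, gamma, lognormal, Pareto and Student laws (Proposition \ref{examples}). So any sum of free copies of one of these laws is unimodal. The case $\mu=\delta_0$ of (R1) contains the theorem of \cite{HT16}. It also shows that the two kinds of process may be added, which is false classically (Example \ref{BP}).

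Statement (R2) is a large time theorem with a universal time and no assumption on moments or support. It covers every log-concave law. We do not know whether log-concavity suffices for $1<t<2+\sqrt2$.

Statement (R3) shows that Ibragimov's theorem has no literal free analog. It was proved in \cite{HU18} for $\lambda$ of finite variance, and the general case is Problem 3.11 there.

We also settle three conjectures from \cite[Sections 4 and 5]{HS17}. The Bercovici--Pata bijection does not match unimodal L\'evy processes with unimodal free L\'evy processes (Example \ref{BP}). There are non-unimodal FID laws with unimodal free L\'evy measure (Example \ref{Jurek}). The free convolution powers of every compactly supported law are eventually unimodal (Proposition \ref{compact}).

As in \cite{HT14,HT16,HS17}, the proof of (R1) counts how often a density takes a given value, and the splitting of the half-plane into three sectors goes back to \cite{HT16}. Those papers estimate explicit integrals against a L\'evy measure, which is unavailable for our $\mu$. The new ingredient is a curvature inequality for the harmonic function $\im G_\mu^{-1}$ (Lemma \ref{key}). It comes from the concavity of the conformal radius of a convex domain, and it separates this function from all positive harmonic functions on the half-plane.

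Section \ref{prelim} fixes notation and collects known facts. Section \ref{classes} describes the classes of laws involved. Sections \ref{alltime}, \ref{largetime} and \ref{nostrong} prove (R1), (R2) and (R3).

\section{Preliminaries}\label{prelim}

\subsection{Free convolution}

For a probability measure $\mu$ on $\R$ and $z\in\C^+$ put
\[
G_\mu(z)=\int\frac{\mu(\d x)}{z-x},\qquad F_\mu=\frac1{G_\mu},\qquad g_\mu=-G_\mu .
\]
Both $F_\mu$ and $g_\mu$ map $\C^+$ into itself, and $\im F_\mu(z)\geq\im z$, strictly unless $\mu$ is a point mass. We use the following facts from \cite{BV93}. The transform $\varphi_\mu(z)=F_\mu^{-1}(z)-z$ is defined on each truncated cone $\{|\re z|<\alpha\im z,\ \im z>\beta\}$ with $\beta$ large enough in terms of $\alpha$, and it is $o(|z|)$ there. It satisfies $\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu$. The transforms of FID laws are exactly the analytic maps $\C^+\to\C^-\cup\R$ that are $o(|z|)$ in such cones. The power $\mu^{\boxplus t}$, with transform $t\varphi_\mu$, exists for all $t\geq1$ \cite{NS96,BB04}, and for all $t\geq0$ if $\mu$ is FID.

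Points in the range of $g_\mu$ are written $w=u+\ri v=|w|\e^{\ri\theta}$, and we set
\[
h_0(w)=\im(-1/w)=v/|w|^2 .
\]
Let $\nu$ be FID with semicircular component $a$ and free L\'evy measure $L$. The free L\'evy--Khintchine formula (see \cite[Section 2.2]{HS17}) gives
\begin{equation}\label{A}
-\im\varphi_\nu(-1/w)=h_0(w)A_\nu(w),\qquad A_\nu(w):=a|w|^2+\int\frac{x^2|w|^2}{|1+xw|^2}\,L(\d x).
\end{equation}
In particular $h_0A_\nu$ is a nonnegative harmonic function on $\C^+$. The range of $F_\nu$ is $\{z:\im(z+\varphi_\nu(z))>0\}$ (see \cite[Section 2.3]{HS17}), so
\begin{equation}\label{range}
g_{\nu^{\boxplus s}}(\C^+)=\{w\in\C^+: sA_\nu(w)<1\},\qquad s>0 .
\end{equation}
The law $\nu$ is {\it freely selfdecomposable} if $L(\d x)=k(x)|x|^{-1}\d x$, where $k$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. We call $L$ unimodal if its density has these two monotonicity properties.

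The next lemma is a standard form of subordination.

\begin{lemma}\label{sub}
Let $\mu$ be any probability measure, $\nu$ an FID law, $t\geq1$ and $\rho=\mu^{\boxplus t}\boxplus\nu$. Put
\[
Z(z)=tz-(t-1)F_\mu(z)+\varphi_\nu(F_\mu(z)).
\]
There is an analytic map $\omega\colon\C^+\to\C^+$ with $Z\circ\omega={\rm id}$ and $F_\rho=F_\mu\circ\omega$.
\end{lemma}
\begin{proof}
The map $Z(z)-z$ takes values in $\C^-\cup\R$ and is $o(|z|)$ in cones, so it equals $\varphi_\lambda$ for an FID law $\lambda$. Take $\omega=F_\lambda$. In a truncated cone the inverse of $F_\mu\circ\omega$ is $Z\circ F_\mu^{-1}={\rm id}+t\varphi_\mu+\varphi_\nu=F_\rho^{-1}$.
\end{proof}

\begin{lemma}\label{count}
Suppose that for each $\ep>0$ the function $x\mapsto\im g_\rho(x+\ri\ep)$ takes every value at most twice. Then $\rho$ is unimodal.
\end{lemma}
\begin{proof}
Up to the factor $\pi$, this function is the density of the classical convolution of $\rho$ with the Cauchy law of width $\ep$. It is positive, continuous and vanishes at infinity. If it were not unimodal, it would take some value four times. Now let $\ep\downarrow0$.
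\end{proof}

\subsection{The range of the Cauchy transform}

\begin{theorem}[Franz, Hasebe and Schlei{\ss}inger {\cite[Section 1.3]{FHS20}}]\label{FHS}
\begin{enumerate}[\rm(1)]
\item If $\mu$ is unimodal, then $g_\mu(\C^+)$ meets every horizontal line in an interval, possibly empty.
\item The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $g_\mu$ is univalent and $c\,g_\mu(\C^+)\subset g_\mu(\C^+)$ for $0<c<1$.
\item $\im(g_\mu'/g_\mu)\geq0$ on $\C^+$.
\item $F_\mu(z)=\exp\int\log(z-x)\,M(\d x)$ for a probability measure $M$ with a finite logarithmic moment.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (2) describes $\Star$, which is identified in \cite{FHS20} with the class of monotonically selfdecomposable laws. By (c) we have $F_\mu/F_\mu'=F_M$, and hence
\begin{equation}\label{S}
\im\frac{F_\mu(z)}{F_\mu'(z)}\geq\im z,\qquad \mu\in\Star .
\end{equation}
Since $0$ lies in the closure of $g_\mu(\C^+)$, we have $\Conv\subset\Star$. Part (1) and \eqref{range} give:
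\begin{equation}\label{qc}
\text{if $\nu^{\boxplus s}$ is unimodal for all $s>0$, then $u\mapsto A_\nu(u+\ri v)$ is quasi-convex for all $v>0$.}
\end{equation}

\subsection{Harmonic functions and the conformal radius}

A positive harmonic function $f$ on $\C^+$ satisfies Harnack's inequality $v|\nabla f|\leq f$. For $h_0$ equality holds, with
\begin{equation}\label{n0}
v\nabla h_0/h_0=(-\sin2\theta,\cos2\theta).
\end{equation}

Let $K$ map a domain $\Omega$ conformally onto $\C^+$. The {\it conformal radius} of $\Omega$ is $R=2\im K/|K'|$. It tends to $0$ at finite boundary points and satisfies Liouville's equation
\begin{equation}\label{Liouville}
R\,\Delta R=|\nabla R|^2-4 .
\end{equation}
If $\Omega\subset\C^+$, then $R\leq2v$ by the Schwarz--Pick lemma. We need one further known fact.

\begin{theorem}[see \cite{CF85,MM07}]\label{concave}
The conformal radius of a convex domain is a concave function.
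\end{theorem}

\section{Admissible initial laws and increments}\label{classes}

A density $p$ is a {\it P\'olya frequency density of order $k$}, or ${\rm PF}_k$, if $\det[p(x_i-y_j)]_{i,j=1}^n\geq0$ whenever $n\leq k$, $x_1<\dots<x_n$ and $y_1<\dots<y_n$. The ${\rm PF}_2$ densities are the log-concave ones \cite{Ka68}. The {\it extended generalized gamma convolutions} are the weak limits of laws of $c+\sum_jx_j\gamma_j$, where the sum is finite, $c,x_j\in\R$ and the $\gamma_j$ are independent gamma variables \cite{Bo92}.

\begin{proposition}\label{examples}
Every log-concave law belongs to $\Star$. The following laws belong to $\Conv$.
\begin{enumerate}[\rm(1)]
\item Laws with a ${\rm PF}_3$ density.
\item Laws of $\sum_{j=0}^kx_jD_j$, where $x_j\in\R$ and $(D_0,\dots,D_k)$ has a Dirichlet distribution whose parameters add up to an integer $n\geq2$.
\item Extended generalized gamma convolutions.
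\end{enumerate}
\end{proposition}

Item (2) includes the uniform law, all one-dimensional projections of the uniform measure on a simplex, and the beta laws whose parameters have an integer sum $\geq2$. Item (3) includes the normal, gamma, stable, lognormal, Pareto, Student and Gumbel laws \cite{Bo92}. The proof adapts classical arguments for the disc: variation diminution as in \cite{PS58} for (1), and Jack's lemma for (2).

\begin{proof}
Write $g=g_\mu$. We first show that $\mu\in\Conv$ whenever
\begin{equation}\label{C}
\im\big(g''\,\overline{g'}\big)\geq0\quad\text{on }\C^+ .
\end{equation}
Near a zero of $g'$ the function $\im(g''/g')$ would take both signs, so $g'$ has no zeros. Then $-g''/(2g')$ maps $\C^+$ into $\C^-\cup\R$ and is asymptotic to $1/z$ along $\ri\R_+$. It is therefore $G_\tau$ for a probability measure $\tau$. With $z=\ri(1+\xi)/(1-\xi)$ and $\Phi(\xi)=g(z)$ we find
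\[
1+\frac{\xi\Phi''(\xi)}{\Phi'(\xi)}=\ri\int\frac{1+xz}{z-x}\,\tau(\d x),\qquad|\xi|<1 .
\]
This has positive real part, so $\Phi$ is univalent with convex range \cite[Section 2.5]{Du83}. Note that \eqref{C} is preserved by affine maps and weak limits of $\mu$.

If $\mu$ has density $p$, then $g(x+\ri y)=\int p(x-r)k(r)\,\d r$ with $k(r)=-1/(r+\ri y)$. The curve $k$ runs counterclockwise round a circle, and $\arg k$ increases. So the determinants $\det[\re k(r_j),\im k(r_j)]_{j\leq2}$ and $\det[1,\re k(r_j),\im k(r_j)]_{j\leq3}$ are positive when the $r_j$ increase. By the Cauchy--Binet composition formula, the corresponding determinants for $x\mapsto g(x+\ri y)$ are nonnegative if $p$ is ${\rm PF}_2$ or ${\rm PF}_3$, respectively. Letting the points coalesce gives $\im(g'\overline g)\geq0$ in the first case and \eqref{C} in the second. This proves the first assertion and (1).

For (2), let $\alpha_j$ be the parameters and put $G_l(z)=\int(z-x)^{-l}\mu(\d x)$, so that $G_l'=-lG_{l+1}$. We claim that for $l=n,n-1,\dots,2$ the function $G_l$ has no zeros and $\im(G_{l+1}/G_l)<0$ on $\C^+$. The case $l=2$ is \eqref{C}. The case $l=n$ follows from the classical identity $G_n(z)=\prod_j(z-x_j)^{-\alpha_j}$ (see \cite{CR90}). Assume the claim for some $l>2$, and put $T=G_{l-1}/G_l$. Then
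\begin{equation}\label{Riccati}
T'=-(l-1)+l\,T\,G_{l+1}/G_l .
\end{equation}
At infinity $T$ has a Laurent expansion $z+O(1)$ with real coefficients, so $\im T>0$ for large $z\in\C^+$. If $\im T\leq0$ somewhere, choose such a point $z_0$ with the largest imaginary part. Then $T(z_0)$ is real and $T'(z_0)\geq0$. The imaginary part of \eqref{Riccati} forces $T(z_0)=0$, whence $T'(z_0)<0$, a contradiction. So $\im T>0$, which is the claim for $l-1$.

Finally, take $x_0=0$ and $\alpha_0=n-\sum_{j\geq1}\alpha_j$. As $n\to\infty$, the variable $n\sum x_jD_j$ converges in law to $\sum x_j\gamma_j$, where $\gamma_j$ has shape $\alpha_j$. This gives (3).
\end{proof}

We now turn to the increments.

\begin{definition}
An FID law $\nu$ satisfies {\it condition {\rm(Y)}} if $u\,\partial_uA_\nu(u+\ri v)\geq0$ whenever $|u|>v$.
\end{definition}

This condition is linear in $(a,L)$, so it is preserved by free convolution and by powers.

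\begin{proposition}\label{Y}
Condition {\rm(Y)} holds for freely selfdecomposable laws, and for symmetric FID laws with unimodal free L\'evy measure.
\end{proposition}
\begin{proof}
Let $\nu$ be freely selfdecomposable and not a point mass. The substitution $x\mapsto x/c$ in \eqref{A} shows that $A_\nu(cw)\leq A_\nu(w)$ for $0<c<1$. Put $(p_1,p_2)=v\nabla\log(h_0A_\nu)$. This vector has length at most $1$ by Harnack's inequality. By \eqref{n0}, radial monotonicity reads
\[
(p_1+\sin2\theta)\cos\theta+(p_2-\cos2\theta)\sin\theta\geq0 .
\]
Let $\theta<\pi/4$. If $p_1<-\sin2\theta$, then $|p_2|<\cos2\theta$ and both terms are negative. Hence $v\,\partial_u\log A_\nu=p_1+\sin2\theta\geq0$. The sector $\theta>3\pi/4$ is symmetric.

In the second case all $\nu^{\boxplus s}$ are unimodal by \cite[Theorem 4.1]{HS17}. By \eqref{qc}, the even function $u\mapsto A_\nu(u+\ri v)$ is quasi-convex, so it is non-decreasing in $|u|$.
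\end{proof}

\section{Unimodality at all times}\label{alltime}

By Proposition \ref{Y}, the following theorem contains (R1).

\begin{theorem}\label{main}
Let $\mu\in\Conv$ and let $\nu$ be an FID law satisfying {\rm(Y)}. Then $\mu^{\boxplus t}\boxplus\nu^{\boxplus s}$ is unimodal for all $t\geq1$ and $s\geq0$.
\end{theorem}

\begin{remark}
One cannot replace $\Conv$ by $\Star$ (Theorem \ref{large}) or by the class of unimodal laws (Theorem \ref{strong}). Nor can (Y) be replaced by unimodality of the free L\'evy measure (Example \ref{Jurek}).
\end{remark}

For a smooth positive function $f$ on an open subset of $\C^+$ define
\[
q_f=\frac{vf_u}{f},\qquad \Gamma_f=v^2f\,\Big(\frac1f\Big)_{uu}=2q_f^2-\frac{v^2f_{uu}}{f}.
\]
Then
\begin{equation}\label{loguu}
v^2(\log f)_{uu}=q_f^2-\Gamma_f .
\end{equation}
The next two lemmas place the pair $(q,\Gamma)$ on opposite sides of the arc $\Gamma=1+\sqrt{1-q^2}$.

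\begin{lemma}\label{below}
If $f$ is harmonic on $\C^+$ and $\inf f>0$, then $|q_f|\leq1$ and $\Gamma_f<1+\sqrt{1-q_f^2}$.
\end{lemma}
\begin{proof}
For the Poisson kernel $h_0(w-x)$, $x\in\R$, we have $(q,\Gamma)=(-\sin2\vartheta,1-\cos2\vartheta)$ with $\vartheta=\arg(w-x)$. For the kernel $v$ we have $(q,\Gamma)=(0,0)$. All these points lie on the circle $q^2+(\Gamma-1)^2=1$. By the Herglotz representation $f$ is a mixture of these kernels. Fix $w$ and weight each kernel by its contribution to $f(w)$. Writing $\langle\cdot\rangle$ for the resulting average, we get
\[
q_f=\langle q\rangle,\qquad \Gamma_f=\langle\Gamma\rangle-2\big(\langle q^2\rangle-\langle q\rangle^2\big).
\]
The point $(\langle q\rangle,\langle\Gamma\rangle)$ lies in the closed disc bounded by the circle. Since $\inf f>0$, the representing measure dominates a positive multiple of Lebesgue measure. So the variance of $q$ is positive.
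\end{proof}

\begin{lemma}\label{key}
Let $K$ map a convex domain $\Omega\subset\C^+$ conformally onto $\C^+$, and let $h=\im K$. At every point where $h_v\leq0$ and $|q_h|\leq1$ we have
\[
\Gamma_h\geq1+\sqrt{1-q_h^2}.
\]
\end{lemma}
\begin{proof}
Let $w_0=u+\ri v$ be such a point, and write $q=q_h$. Let $R$ be the conformal radius of $\Omega$, and put
\[
N=\frac{v|\nabla h|}{h}=\frac{2v}{R}\geq1,\qquad m=\tfrac12\nabla R,\qquad e=\frac{(-h_u,h_v)}{|\nabla h|}.
\]
The second coordinate of the unit vector $e$ is $-c$, where $c=\sqrt{1-q^2/N^2}$.

\smallskip\noindent
{\bf Step 1} (An identity). Let $\partial=\partial_u-\ri\partial_v$ and $P=\partial h/h=-\ri K'/h$, so that $|P|=2/R$. From $R=2h/|K'|$ we get $K''/K'=P-\partial R/R$. Hence
\[
\frac{h_{uu}}h=\re\Big(P\frac{K''}{K'}\Big)=\re P^2-\frac{\re(P\,\partial R)}{R}.
\]
Moreover $\re P=q/v$ and $\re(P\,\partial R)=(h_uR_u-h_vR_v)/h=-2|P|\,m\cdot e$. Since $2(\re P)^2-\re P^2=|P|^2$, it follows that
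\begin{equation}\label{identity}
\Gamma_h=N^2(1-m\cdot e).
\end{equation}

\smallskip\noindent
{\bf Step 2} (The case $N\leq\sqrt2$). Let $\Phi$ map the unit disc conformally onto $\Omega$ with $\Phi(0)=w_0$. Then
\[
b(\xi)=\frac{\Phi(\xi)-w_0}{\Phi(\xi)-\overline{w_0}}=b_1\xi+b_2\xi^2+\cdots
\]
is a self-map of the disc, so $|b_2|\leq1-|b_1|^2$. The function $r=R/(2\im w)$ satisfies
\[
r(\Phi(\xi))=\frac{(1-|\xi|^2)|b'(\xi)|}{1-|b(\xi)|^2}=|b_1+2b_2\xi|+O(|\xi|^2).
\]
Thus at $w_0$ we have $|b_1|=r=1/N$ and $R|\nabla r|=2|b_2|\leq2(1-r^2)$. As $\nabla r=(m-(0,r))/v$, this says that $|m-(0,1/N)|\leq N-1/N$. So $m\cdot e\leq-c/N+N-1/N$, and \eqref{identity} gives
\[
\Gamma_h\geq N^2+\sqrt{N^2-q^2}-N^3+N .
\]
Since $\sqrt{N^2-q^2}\geq\sqrt{1-q^2}+N-1$, we conclude that
\[
\Gamma_h-1-\sqrt{1-q^2}\geq(N-1)(2-N^2)\geq0 .
\]

\smallskip\noindent
{\bf Step 3} (The case $N>\sqrt2$). If $m\cdot e\leq0$, then $\Gamma_h\geq N^2>2$ and we are done. So assume $m\cdot e>0$. We have $c^2\geq1-q^2/2>0$. Because $\Omega\subset\C^+$, the ray $w_0+\tau e$ leaves $\Omega$ at a time $d\leq v/c$. Put $\varrho(\tau)=R(w_0+\tau e)$ for $0\leq\tau<d$. By Theorem \ref{concave}, the second derivative of $R$ in the direction perpendicular to $e$ is nonpositive. So \eqref{Liouville} yields
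\begin{equation}\label{ode}
0\geq\varrho\varrho''\geq R\,\Delta R\geq\varrho'^{\,2}-4 .
\end{equation}
In particular $\varrho'(0)=2m\cdot e=2\cos\delta$ for some $\delta\in[0,\pi/2)$. As $\varrho(d-)=0$, the concave function $\varrho$ attains its maximum at some $\tau_1\in(0,d)$.

Define $k=\sqrt{4-\varrho'^{\,2}}/\varrho$. Then
\[
(k^2)'=-2\varrho'\,(\varrho\varrho''+4-\varrho'^{\,2})/\varrho^3 ,
\]
so by \eqref{ode} the function $k$ is smallest at $\tau_1$. Let $k_1=k(\tau_1)=2/\varrho(\tau_1)$ and $k_0=k(0)=2\sin\delta/\varrho(0)$. Then $0<k_1\leq k_0$ and $|\varrho'|\leq\sqrt{4-k_1^2\varrho^2}$ everywhere. Integrating separately over the ascent and the descent gives
\[
d\geq\frac1{k_1}\Big(\frac\pi2-\arcsin\frac{k_1\varrho(0)}2\Big)+\frac{\pi}{2k_1}\geq\frac{\pi-\delta}{k_0}=\frac{R(w_0)(\pi-\delta)}{2\sin\delta}.
\]
Together with $d\leq v/c$ this shows that $N\geq c(\pi-\delta)/\sin\delta$. Put $x=(\pi-\delta)/2\in[\pi/4,\pi/2]$. By \eqref{identity},
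\[
\Gamma_h\geq c^2\,\frac{(\pi-\delta)^2}{1+\cos\delta}=2c^2\Big(\frac{x}{\sin x}\Big)^2\geq\frac{\pi^2}{4}c^2\geq\frac{\pi^2}{8}(2-q^2).
\]
With $\zeta=\sqrt{1-q^2}$ the last expression is $\frac{\pi^2}8(1+\zeta^2)$. It exceeds $1+\zeta$, because
\[
\max_\zeta\frac{1+\zeta}{1+\zeta^2}=\frac{1+\sqrt2}2<1.21<\frac{\pi^2}8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since (Y) is preserved by powers, we may take $s=1$. Let $\rho=\mu^{\boxplus t}\boxplus\nu$, $\Omega=g_\mu(\C^+)$, $K=g_\mu^{-1}$ and $h=\im K$. By Lemma \ref{sub}, for $z\in\C^+$ the point $w=g_\rho(z)$ lies in $\Omega$ and
\begin{equation}\label{inverse}
z=tK(w)+(t-1)/w+\varphi_\nu(-1/w).
\end{equation}
Fix $\ep>0$. By \eqref{inverse} and \eqref{A}, the map $x\mapsto g_\rho(x+\ri\ep)$ is injective and takes its values in the set
\[
\{w\in\Omega:h(w)=f(w)\},\qquad f:=\frac{(t-1)h_0+h_0A_\nu+\ep}{t}.
\]
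By Lemma \ref{count} it is enough to show that this set has at most two points on each horizontal line. Such a line meets $\Omega$ in an interval. So it suffices to prove that every critical point of $u\mapsto\log(h/f)$ is a non-degenerate maximum: there is then at most one critical point, and Rolle's theorem applies.

At a critical point $w$ we have $q_h=q_f=:q$. The function $f$ is harmonic on $\C^+$ and $f\geq\ep/t$, so $|q|\leq1$. We claim that $n:=vh_v/h\leq0$ at $w$. Since $wK'(w)=-F_\mu/F_\mu'$, evaluated at $K(w)$, inequality \eqref{S} says that $uh_u+vh_v\leq-h$. That is,
\begin{equation}\label{n}
n\leq-1-q\cot\theta .
\end{equation}
This proves the claim if $|u|\leq v$. Let $u>v$; the case $u<-v$ is symmetric. By (Y), the function
\[
tf/h_0=t-1+A_\nu+\ep|w|^2/v
\]
has a positive $u$-derivative at $w$. By \eqref{n0} this means that $q>-\sin2\theta$. If $q\geq0$, then \eqref{n} gives $n<0$. If $-\sin2\theta<q<0$, then \eqref{n} gives $n<\cos2\theta$. On the other hand $q^2+n^2=(2v/R)^2\geq1$, so $|n|>\cos2\theta$. Hence $n<0$, and the claim is proved.

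Lemmas \ref{below} and \ref{key} now apply at $w$, and by \eqref{loguu}
\[
v^2\big(\log(h/f)\big)_{uu}=\Gamma_f-\Gamma_h<0.\qedhere
\]
\end{proof}

Hasebe and Sakuma conjectured that a L\'evy process is unimodal at all times if and only if the free L\'evy process with the same characteristic triplet is. Theorem \ref{main} gives a counterexample.

\begin{example}\label{BP}
Take no Gaussian or semicircular component, and the L\'evy density
\[
\ell(x)+x^{-1}\e^{-x}1_{(0,\infty)}(x),\qquad \ell(x)=3\e^{-|x|}.
\]
The free process is unimodal at all times, by Proposition \ref{Y} and Theorem \ref{main} with $\mu=\delta_0$. Up to a shift, the classical process has at time $s$ the density $\e^{-6s}(p_s+f_s*p_s)$. Here $p_s$ is the gamma density of shape $s$ and $f_s=\sum_{n\geq1}s^n\ell^{*n}/n!$. Each $\ell^{*n}$ is even and log-concave, so
\[
(f_1*p_1)'(0)=\int_0^\infty\big(f_1(0)-f_1(x)\big)\e^{-x}\,\d x\geq\int_0^\infty\big(\ell(0)-\ell(x)\big)\e^{-x}\,\d x=\frac32 .
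\]
As $p_1'(0+)=-1$, there are $0<x_1<x_2$ such that the density at time $1$ is smaller at $x_1$ than at $x_2$. By continuity the same holds for $s<1$ close to $1$. For such $s$ the density tends to infinity at $0+$, so it is not unimodal.
\end{example}

They also conjectured that, without symmetry, a unimodal free L\'evy measure need not give a unimodal law. This is true.

\begin{example}\label{Jurek}
Let $a=0$ and $L(\d x)=1_{(-1,0)}(x)\,\d x$. Since $x^2v/|1-xw|^2=\im\big(x/(1-xw)\big)$, integration gives
\[
vA_\nu(w)=v+\sin2\theta\,\log|w-1|+\cos2\theta\,\big(\pi-\arg(w-1)\big).
\]
Therefore $A_\nu(u+\ri)=1+\pi+2u^{-1}\log u+O(u^{-1})$ as $u\to+\infty$, while $A_\nu(\ri)<1$. So $u\mapsto A_\nu(u+\ri)$ is not quasi-convex. By \eqref{qc}, some $\nu^{\boxplus s}$ is not unimodal, although its free L\'evy measure $sL$ is.
\end{example}

\section{A universal time for starlike laws}\label{largetime}

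\begin{theorem}\label{large}
Let $\mu\in\Star$, for instance a log-concave law. Then $\mu^{\boxplus t}$ is unimodal for all $t\geq2+\sqrt2$. The arcsine law belongs to $\Star$, and none of its powers with $1\leq t<2+\sqrt2$ is unimodal.
\end{theorem}

\begin{proof}
Fix $t\geq2+\sqrt2$ and $\ep>0$, and let $H=1-1/t\geq1/\sqrt2$. We show that $p''<0$ at every critical point of
\[
p(x)=\im g_{\mu^{\boxplus t}}(x+\ri t\ep).
\]
Then $p$ has only one critical point, and Lemma \ref{count} applies.

\smallskip\noindent
{\bf Step 1} (The second derivative). Put $F(z)=F_\mu(z+\ri\ep)$ and $S=F/F'$. Take $\omega$ from Lemma \ref{sub} with $\nu=\delta_0$, and let $z=\omega(x+\ri t\ep)-\ri\ep$. Then
\[
x=tz-(t-1)F(z),\qquad p(x)=\im\big(-1/F(z)\big),\qquad y:=\im z=H\im F(z)>0 .
\]
Below, $F$ and $S$ are evaluated at $z$. With $\Psi=tF(S-HF)$ we have $\d z/\d x=FS/\Psi$, and differentiation gives
\[
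p'=\im\frac1\Psi,\qquad p''=-\im\frac{tF^2\big[S(S'-1)+2(S-HF)\big]}{\Psi^3}.
\]
Let $x$ be a critical point and $\theta=\arg F$. Then $\Psi$ is real, so $S-HF=-bH\overline F$ for some real $b$. Thus
\begin{equation}\label{Sb}
S=y\big((1-b)\cot\theta+\ri(1+b)\big),\qquad \kappa:=\frac1{HF'}=1-b\e^{-2\ri\theta}.
\end{equation}
By \eqref{S}, the function $S(z)-z-\ri\ep$ has nonnegative imaginary part on $\C^+$. Hence $b>0$, and the Schwarz--Pick lemma gives $|S'-1|<b$. In particular $\Psi=-tbH|F|^2<0$, and $p''$ has the sign of
\[
\im\big[\e^{2\ri\theta}S(S'-1)\big]-2by<b\,(|S|-2y).
\]
It remains to prove that $|S|\leq2y$.

\smallskip\noindent
{\bf Step 2} (Reduction to $b\leq1$). The Schwarz--Pick lemma for $F(z)-z$ gives $|F'-1|\leq1/H-1$. Equivalently, $\kappa$ lies in the closed disc with diameter $[1,t/(t-2)]$, which means that $|\kappa-1|^2\leq\frac2{t-2}\re(\kappa-1)$. With $\gamma=-\cos2\theta$ we obtain
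\begin{equation}\label{bgamma}
0<b\leq\sqrt2\,\gamma .
\end{equation}
So $\pi/4<\theta<3\pi/4$. If $b\leq1$, then \eqref{Sb} gives $|S|^2\leq y^2\big((1-b)^2+(1+b)^2\big)\leq4y^2$, as required.

\smallskip\noindent
{\bf Step 3} (The case $b>1$ is impossible). Suppose that $b>1$, and put $\sigma=\sin2\theta$. By \eqref{bgamma}, $\gamma>1/\sqrt2$ and $\sigma^2<1/2$. The function $F$ is the reciprocal Cauchy transform of a law satisfying (b) of Theorem \ref{FHS}(2). So $F(z)=\exp\int\log(z-r)\,M(\d r)$ for a probability measure $M$. Let $\psi=\arg(z-r)$ and $\chi=\psi-\theta$, and let $\langle\cdot\rangle$ denote the average over $M$. Since $|z-r|=y/\sin\psi$,
\[
\langle\chi\rangle=0,\qquad H\sin\theta=\exp\langle\log\sin\psi\rangle,\qquad \frac{2\ri y}S=1-\langle\e^{-2\ri\psi}\rangle .
\]
The last identity and \eqref{Sb} give $\langle\e^{-2\ri\chi}\rangle=(1-b)/\kappa$. With $\Lambda=(b-1)/|\kappa|^2>0$, this reads
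\begin{equation}\label{moments}
\langle\cos2\chi\rangle=-\Lambda(1+b\gamma),\qquad\langle\sin2\chi\rangle=-\Lambda b\sigma .
\end{equation}

We claim that for all $\psi\in(0,\pi)$,
\begin{equation}\label{tangent}
\log\sin^2\psi\leq\log\frac\gamma2+\frac{2\sigma}\gamma\chi+\frac{\cos2\chi}\gamma+\Big(\artanh\sigma-\frac{\pi\sigma}{2\gamma}\Big)\sin2\chi .
\end{equation}
Let $D$ be the left side minus the right side. At $\chi=\pm\pi/4$ we have $\sin^2\psi=(1\pm\sigma)/2$ and $\cot\psi=(\sigma\mp1)/\gamma$, so $D=D'=0$ at both points. By Rolle's theorem $D'$ has a third zero between them. Now $D'\sin\psi$ is a nonzero linear combination of $\e^{\pm\ri\psi}$ and $\e^{\pm3\ri\psi}$, so it has at most three zeros in $(0,\pi)$, counted with multiplicity. Since $D\to-\infty$ at both ends, the two outer zeros are the only local maxima of $D$. This proves \eqref{tangent}.

Averaging \eqref{tangent}, and using \eqref{moments} and $\sigma\artanh\sigma\geq0$, we get
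\[
\langle\log\sin^2\psi\rangle\leq\log\frac\gamma2-\Lambda\Big[\frac1\gamma+b\Big(1-\frac{\pi\sigma^2}{2\gamma}\Big)\Big].
\]
The bracket is positive, because $1/\gamma\geq1$, $b<2$ and $\pi\sigma^2/(2\gamma)<3/2$. Therefore
\[
H^2<\frac{\gamma}{2\sin^2\theta}=\frac\gamma{1+\gamma}\leq\frac12 ,
\]
a contradiction.

\smallskip\noindent
{\bf Step 4} (Optimality). The arcsine law on $[-2,2]$ has $F_\mu(z)=\sqrt{z^2-4}$, so it belongs to $\Star$. Its $t$-th power is the Kesten--McKay law, with density
\[
\frac{t\sqrt{8t-4-x^2}}{\pi(4t^2-x^2)},\qquad x^2<8t-4 .
\]
The second derivative of the logarithm of this density at $0$ is $1/(2t^2)-1/(8t-4)$. It is positive for $1\leq t<2+\sqrt2$, so $0$ is then a strict local minimum.
\end{proof}

Outside $\Star$, compact support still gives unimodality in large time, as conjectured in \cite[Section 5]{HS17}.

\begin{proposition}\label{compact}
If $\mu$ has compact support, then $\mu^{\boxplus t}$ is unimodal for all sufficiently large $t$.
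\end{proposition}
\begin{proof}
We may assume that $\mu$ has mean $0$ and variance $1$. Near $\infty$ the function $g_\mu$ has an inverse $K(w)=-1/w-w+O(w^2)$ with real Laurent coefficients. Hence $\im K=h_0(1-A)$, where $A=|w|^2(1+\beta)$ and $\beta$ is real analytic in $(u,v)$ near $0$ with $\beta(0)=0$. Choose a small disc $U$ about $0$ on which $A_{uu}>0$.

We have $F_\mu(z)=z-G_\tau(z)$ for a compactly supported probability measure $\tau$. Take $\omega$ from Lemma \ref{sub} with $\nu=\delta_0$. The inequality $\im Z(\omega)>0$ says that $(t-1)\int|\omega-x|^{-2}\tau(\d x)<1$. So $|\omega|\to\infty$ uniformly on $\C^+$ as $t\to\infty$. For large $t$, therefore, $w=g_{\mu^{\boxplus t}}(z)$ lies in $U$ for all $z\in\C^+$, and $z=tK(w)+(t-1)/w$. If $\im z=\ep$, it follows that
\[
tA(w)+\ep|w|^2/v=1 .
\]
The left side is strictly convex in $u$ on $U$, so Lemma \ref{count} applies.
\end{proof}

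\section{Freely strongly unimodal laws}\label{nostrong}

Following \cite{HU18}, call $\lambda$ {\it freely strongly unimodal} if $\mu\boxplus\lambda$ is unimodal for every unimodal $\mu$. Let $D_c$ denote dilation of a law by the factor $c$.

\begin{theorem}\label{strong}
There is a unimodal law $\mu$ with the following property. For every $\lambda$ that is not a point mass, $D_c\mu\boxplus\lambda$ fails to be unimodal for all sufficiently large $c$. In particular, only point masses are freely strongly unimodal.
\end{theorem}
\begin{proof}
Let $\mu=\eta\delta_0+(1-\eta)1_{(0,1)}(x)\,\d x$. The function $g=g_\mu$ continues analytically across $(0,1)$, where
\[
g(x)=(1-\eta)\log\frac{1-x}x-\frac\eta x+\ri v_0,\qquad v_0=(1-\eta)\pi .
\]
Put $x_1=1/10$ and $x_2=1/2$. We fix $\eta\in(0,1/2)$ so small that $g'(x_1)<0$, $g'(x_2)<0$ and
\begin{equation}\label{gap}
\frac{g'(x_1)}{g'(x_2)}>\exp\frac{|g(x_1)-g(x_2)|}{v_0}.
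\end{equation}
This is possible because at $\eta=0$ the inequality reads $25/9>9^{1/\pi}$. We show that $\rho_\ep=\mu\boxplus D_\ep\lambda$ is not unimodal for small $\ep$.

Let $\varphi_\ep(\zeta)=\ep\varphi_\lambda(\zeta/\ep)$ be the transform of $D_\ep\lambda$. On any given truncated cone it is defined for small $\ep$, and both $\varphi_\ep(\zeta)/\zeta$ and $\varphi_\ep'(\zeta)$ tend to $0$ uniformly. The functions $f_\ep(w)=-\im\varphi_\ep(-1/w)$ are positive and harmonic on domains that exhaust $\C^+$. By Harnack's theorem, as $\ep\downarrow0$ the family $f_\ep/f_\ep(\ri)$ is normal and its limit points are positive harmonic functions on $\C^+$. These satisfy $|\partial_u\log f|\leq1/v$. Hence, whenever $w_j^\ep\to g(x_j)$ for $j=1,2$,
\begin{equation}\label{harnack}
\limsup_{\ep\downarrow0}\frac{f_\ep(w_2^\ep)}{f_\ep(w_1^\ep)}\leq\exp\frac{|g(x_1)-g(x_2)|}{v_0}.
\end{equation}

Let $V=\{x+\ri y:1/20\leq x\leq3/4,\ y\geq0\}$. On $V$ the function $F_\mu$ has bounded derivative and takes its values in a truncated cone. So for small $\ep$ the map $Z(z)=z+\varphi_\ep(F_\mu(z))$ is defined on $V$ and satisfies $|Z'-1|\leq1/2$. It tends to the identity uniformly on bounded subsets of $V$. Since $\im Z<0$ on the base of $V$, the set $\{\im Z>0\}$ is the region above the graph of a continuous function $y_\ep$, where
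\[
y_\ep(x)=f_\ep\big(g(x+\ri y_\ep(x))\big)>0,\qquad y_\ep\to0 .
\]
The identity $g_{\rho_\ep}\circ Z=g$ holds high up in $V$ by the definition of $\boxplus$, and hence everywhere above the graph. As $Z'\neq0$, the function $g_{\rho_\ep}$ continues analytically across the real points $X_j=Z(x_j+\ri y_\ep(x_j))$, which tend to $x_j$. Near them $\rho_\ep$ has a continuous density $p_\ep$, and
\[
\pi p_\ep(X_j)=\im g(x_j+\ri y_\ep(x_j))=v_0-y_\ep(x_j)\,|g'(x_j)|\,(1+o(1)).
\]
By \eqref{gap} and \eqref{harnack} we obtain $p_\ep(X_1)<p_\ep(X_2)<1$ for small $\ep$.

If $\rho_\ep$ were unimodal, its mode would lie to the right of $X_1$. It would then have a density at most $1$ on $(-\infty,X_1)$. For small $\ep$ this is impossible, because $\rho_\ep$ converges weakly to $\mu$, which has an atom at $0$.
\end{proof}

Two natural extensions of Theorem \ref{main} are not proved here.

\begin{problem}
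Is $\mu_1\boxplus\mu_2$ unimodal for all $\mu_1,\mu_2\in\Conv$? Does Theorem \ref{main} hold for every log-concave $\mu$?
\end{problem}

Log-concave laws are unimodal and belong to $\Star$. So a positive answer to the second question would follow from the inequality of Lemma \ref{key} for $h=\im g_\mu^{-1}$.

\end{document}
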